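# The Multicolor Induced Size-Ramsey Number of Hypergraphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $r$-color induced size-Ramsey number $\widehat R_{\rm ind}(H,r)$ of a $k$-uniform hypergraph $H$ is the least number of edges in a $k$-uniform hypergraph whose every $r$-coloring contains a monochromatic induced copy of $H$. We prove that $\widehat R_{\rm ind}(H,r)=O(n)$ for every $n$-vertex hypergraph $H$ of bounded degree and bounded treewidth. We also determine when the implied constant is polynomial in $r$: it is $r^{O(1)}$ if $H$ is $k$-partite, and at least $e^{\Omega(r)}$ otherwise. The upper bounds extend to hypergraphs built along long subdivisions. In the $k$-partite case they hold in a density form.

## 1. Introduction

Let $H$ and $\Gamma$ be $k$-uniform hypergraphs, or *$k$-graphs*. We write $\Gamma\to(H)_r$ if every $r$-coloring of the edges of $\Gamma$ has a monochromatic copy of $H$. We write $\Gamma\to_{\rm ind}(H)_r$ if the copy can always be taken to be induced in $\Gamma$. The *size-Ramsey number*, introduced by Erdős, Faudree, Rousseau and Schelp [11], and its induced version are

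$$\widehat R(H,r)=\min\{e(\Gamma):\Gamma\to(H)_r\},\qquad \widehat R_{\rm ind}(H,r)=\min\{e(\Gamma):\Gamma\to_{\rm ind}(H)_r\}.$$

A basic question is when these numbers are linear in the order of $H$. For graphs, $\widehat R$ is linear for paths [3], bounded-degree trees [13], bounded-degree graphs of bounded treewidth [4, 20], and long subdivisions of bounded-degree graphs [9].

Dudek, La Fleur, Mubayi and Rödl [10] began the study of hypergraphs. They asked about the *tight path*, whose edges are the intervals of length $k$ in $[n]$. Linearity was proved for $k=3$ by Han, Kohayakawa, Letzter, Mota and Parczyk [15], and for all $k$ by Letzter, Pokrovskiy and Yepremyan [22]. The latter also treated powers of hypergraph trees and of long subdivisions. Their copies are not induced, and their constants come from iterated Ramsey arguments. Bal, DeBiasio and Lo [2] proved the lower bound $\Omega(r^kn)$ for tight paths.

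In the induced setting, linear bounds are due to Haxell, Kohayakawa and Łuczak [16] for cycles and to Girão and Hurley [14] for bounded-degree trees. Hunter and Sudakov [17] proved them for all bounded-degree graphs of bounded treewidth, and Javadi, Kohayakawa and Miralaei [18] for long subdivisions. As far as we know, no linear induced bound has been published for tight paths of any uniformity $k\ge3$.

The dependence on $r$ is best understood for cycles. It is polynomial for long even cycles, by Bradač, Draganić and Sudakov [5], and exponential for long odd cycles, by Wang and Wang [25]. It is also polynomial for long even subdivisions [18] and, without inducedness, for bipartite long subdivisions [19]. For blow-ups of trees, however, the bound in [17] is exponential in $r^4$. These results lead to the following problem.

**Problem 1.1.** *Do hypergraphs of bounded degree and bounded treewidth have linear induced size-Ramsey numbers? For which of them is the constant polynomial in the number of colors?*

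We answer both questions.

**Theorem 1.2.** *Let $k,D,t,r\ge2$, and let $H$ be an $n$-vertex $k$-graph with maximum degree at most $D$ and treewidth at most $t$.*

- *We have $\widehat R_{\rm ind}(H,r)\le Cn$, where $C=C(k,D,t,r)$.*
- *If $H$ is $k$-partite, then $\widehat R_{\rm ind}(H,r)\le r^c\,n$, where $c=c(k,D,t)$.*
- *If $H$ is not $k$-partite and has no isolated vertices, then $\widehat R(H,r)\ge \exp\big((r-1)e^{-k}-1\big)\,n/(k^3D)$.*

The polynomial bound applies to all bounded-degree hypergraph trees. It applies to the tight cycle on $n$ vertices exactly when $k$ divides $n$. For $k=2$ it covers all bipartite graphs of bounded degree and bounded treewidth.

We deduce the upper bounds from a more general statement. Given a graph $S$, an *$S$-partition of width $w$* of $H$ is a map $V(H)\to V(S)$ with two properties. Its fibers, called *bags*, have size at most $w$. It sends each edge of $H$ onto a vertex or onto an edge of $S$.

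Let $\mathcal F_k(n,D,w)$ be the family of $k$-graphs that have such a partition, where $S$ has at most $n$ vertices and maximum degree at most $D$, and $S$ is either a forest or a subdivision whose paths all have length at least $10k\log_2n$.

**Theorem 1.3.** *Let $k,D,w\ge2$.*

- ***General case.*** *For every $r\ge2$ there is $C$ such that, for all $n\ge C$, some $k$-graph $\Gamma$ with at most $Cn$ edges has the following property. In every $r$-coloring of $\Gamma$, one color contains a copy of every member of $\mathcal F_k(n,D,w)$ that is induced in $\Gamma$.*
- ***Partite case.*** *There is $c$ such that, for all $0<\varepsilon\le1/2$ and $n\ge\varepsilon^{-c}$, some nonempty $k$-graph $\Gamma$ with at most $\varepsilon^{-c}n$ edges has the following property. Every set of at least $\varepsilon e(\Gamma)$ edges contains a copy of every $k$-partite member of $\mathcal F_k(n,D,w)$ that is induced in $\Gamma$.*

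The plan of the proof is the one Javadi, Kohayakawa and Miralaei [18] use for subdivisions, building on [5]. A gadget is substituted into each edge of a sparse hypergraph. Monochromatic pieces of the gadgets become the edges of an auxiliary graph. A coarse version of the target is embedded in this graph and then expanded to an exact induced copy.

In [5, 18] two gadgets share at most one vertex, so a tight path could never leave its gadget. We therefore use a high-dimensional expander of Kaufman and Oppenheim [21], in which edges overlap heavily. The vertices of our auxiliary graph are whole faces of this expander. Inducedness comes from taking the gadget to be sparse and pseudorandom, an idea used for graphs in [17]. A counting lemma then lets us thin a monochromatic piece to any induced pattern at polynomial cost.

### Conventions and notation

The *shadow* of a $k$-graph is the graph joining two vertices when they lie in a common edge. Distances and treewidth refer to the shadow. A $k$-graph is *$k$-partite* if its vertices split into $k$ parts so that each edge meets every part once. Products over a hypergraph run over its edges. Expectations and inner products use uniform measures unless stated otherwise. The graph $T^{(2k)}$ is obtained from $T$ by replacing each edge with a path of length $2k$.

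## 2. Tools

A bipartite graph is *$h$-joined* if any two sets of size at least $h$ on opposite sides are joined by an edge. A graph is *$(m,d)$-expanding* if every set $Y$ of at most $m$ vertices has at least $d|Y|$ neighbors outside $Y$. The following results belong to the line of work of [13, 9].

**Theorem 2.1** ([22, Lemma 3.8 and Theorem 3.10]).

(a) *Let $d\ge2$. An $h/(8d)$-joined bipartite graph with $h$ vertices on each side has an $(h/(4d),d)$-expanding subgraph on at least $h$ vertices.*

(b) *Let $m,d\ge3$, and let $G$ be bipartite, $(4m-2,d+2)$-expanding and $m/8$-joined. Then $G$ contains every bipartite graph of order $m$ and maximum degree at most $d$ that can be built from one vertex by two operations: adding a pendant edge, and joining two existing vertices by a new path of length at least $2\log_2m$.*

We combine this with a density increment of the kind used in [24].

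**Lemma 2.2.** *For every $d\ge1$ there is $c_1=c_1(d)$ such that the following holds for $0<\delta\le1/2$. Let $|V_0|=|V_1|=N\ge\delta^{-c_1}n$, and let $\omega$ be a probability measure on $V_0\times V_1$ with*
$$\omega(A\times A')\le |A||A'|/N^2+\delta^{c_1}\qquad\text{for all }A\subseteq V_0,\ A'\subseteq V_1.$$
*Let $G'$ be the bipartite graph formed by a set of pairs of measure at least $\delta$. Then $G'$ contains every bipartite graph $T$ of order at most $n$ and maximum degree at most $d$ that is a forest or a subdivision whose paths have length at least $2\log_2N$.*

*Proof.* Put $\mu=1/(256(d+4))$ and $\tau=\lceil\mu^{-2}\ln(3/\delta)\rceil$. Choose $c_1$, depending only on $d$, so that $\delta^{c_1}\le\mu^{2\tau+2}$. The *density* of a rectangle $A\times A'$ is $\omega(G'\cap(A\times A'))N^2/(|A||A'|)$. We start from $V_0\times V_1$, whose density is at least $\delta$.

Suppose that the current $h\times h$ rectangle is not $\mu h$-joined. Then it contains a square of side $\lceil\mu h\rceil$ with no edge. One of the other three rectangles determined by this square has density larger by a factor of at least $1/(1-\mu^2)$. By averaging, so does one of its subsquares of side $\lceil\mu h\rceil$, and we pass to that subsquare.

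After $\tau$ such steps the side would be at least $\mu^\tau N$ and the density at least $3$. The hypothesis bounds this density by $1+\delta^{c_1}\mu^{-2\tau}\le2$. Hence we reach a $\mu h$-joined square with $h\ge\mu^\tau N\ge\mu^{-2}n$.

By Theorem 2.1(a), this square has an $(h/(4(d+4)),d+4)$-expanding subgraph, which we may take to be induced. Put $m=\lfloor h/(16(d+4))\rfloor$, so that $\max\{n,3,8\mu h\}\le m\le N$. Add isolated vertices to $T$ until it has order $m$, and link its components in a chain by single edges. The result is connected and bipartite, and has maximum degree at most $d+2$. It can be built by the operations in Theorem 2.1(b), which therefore applies. ∎

We also need two standard convexity inequalities.

**Lemma 2.3.** (a) *If $\phi\ge0$ is a function on $[B]^k$ and the $a_{ij}\in[B]$ are independent, then*
$$\mathbb E\prod_{j\in[b]^k}\phi(a_{1j_1},\dots,a_{kj_k})\ge(\mathbb E\phi)^{b^k}.$$

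(b) *Let $\Pi_1,\dots,\Pi_L$ be partitions of a finite set $\Omega$. Choose $\omega_0$ uniformly in $\Omega$, and choose $\omega_j$ uniformly in the $\Pi_j$-class of $\omega_{j-1}$. Then $\mathbb E\prod_{j=0}^L\Theta(\omega_j)\ge(\mathbb E\Theta)^{L+1}$ for every function $\Theta\ge0$ on $\Omega$.*

*Proof.* For (a), apply Jensen's inequality once in each coordinate.

For (b), assume $\mathbb E\Theta>0$, and let $\Theta_j$ be the average of $\Theta$ over $\Pi_j$-classes. Let $\widetilde{\mathbb E}$ refer to the walk in which each choice is made with probability proportional to $\Theta$. In that walk every $\omega_j$ has law proportional to $\Theta$, and
$$\mathbb E\prod_{j=0}^L\Theta(\omega_j)=\mathbb E\Theta\cdot\widetilde{\mathbb E}\prod_{j=1}^L\Theta_j(\omega_j)\ge\mathbb E\Theta\cdot\exp\sum_{j=1}^L\widetilde{\mathbb E}\ln\Theta_j(\omega_j).$$
By convexity, each summand satisfies $\widetilde{\mathbb E}\ln\Theta_j(\omega_j)=\mathbb E[\Theta_j\ln\Theta_j]/\mathbb E\Theta\ge\ln\mathbb E\Theta$. ∎

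## 3. Host hypergraph

The host is obtained by substituting a gadget $F$ into a base hypergraph $X$. We begin with the group that defines $X$. Given subgroups $\mathcal G_1,\dots,\mathcal G_K$ of a finite group $\mathcal G$ and a set $I\subseteq[K]$, put $\mathcal G_I=\langle\mathcal G_i:i\in I\rangle$. Let $P_I$ be the orthogonal projection given by $P_If(g)=\mathbb E_{h\in\mathcal G_I}f(gh)$.

The next lemma assembles known ideas. The groups are those of [12, 21], the induction is Oppenheim's trickling-down argument [23], and estimates like (3.1) appear in [1, 7]. We include a proof of the form we need.

**Lemma 3.1.** *Let $K\ge3$, let $q\ge4K^2$ be prime, and let $N_0\ge1$. There is a group $\mathcal G=\mathcal G_{[K]}$ with $N_0\le|\mathcal G|\le q^{K^3}N_0$ such that $|\mathcal G_I|\le q^{K^2}$ for all $I\ne[K]$, and*
$$\|P_IP_J-P_{I\cup J}\|\le2K^2/\sqrt q\qquad\text{for all }I,J\subseteq[K].\tag{3.1}$$

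*Proof.* We use $K\times K$ matrices over $\mathbb F_q[z]/(z^m)$, where $m\ge K$, and read indices modulo $K$. Put $\mathcal G_i=\{\mathrm{Id}+\alpha zE_{i,i+1}:\alpha\in\mathbb F_q\}$.

*Orders.* For distinct $i,j,\ell$, the commutator of $\mathrm{Id}+\alpha E_{ij}$ and $\mathrm{Id}+\beta E_{j\ell}$ is $\mathrm{Id}+\alpha\beta E_{i\ell}$. Thus, over $\mathbb F_q[z]$, the generated group contains an element $\mathrm{Id}+z^aE_{ij}$ with $a\ge1$ for all $i\ne j$. Further commutators make $a$ arbitrarily large. Hence $|\mathcal G|\to\infty$ as $m\to\infty$. The order is at most $q^{K^3}$ for $m=K$, and it grows by a factor of at most $q^{K^2}$ when $m$ increases by one. So a suitable $m$ exists.

If $I\ne[K]$, then after a cyclic relabeling $\mathcal G_I$ consists of upper unitriangular matrices with $(i,j)$-entry in $\mathbb F_qz^{j-i}$. This gives $|\mathcal G_I|\le q^{K^2}$.

*The main estimate.* We claim that, for distinct $i,j\in I$,
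$$\|P_{I-i}P_{I-j}-P_I\|\le\frac1{\sqrt q-|I|+2}.\tag{3.2}$$
Suppose first that $|I|=2$. If $i,j$ are not cyclically consecutive, the two subgroups commute and the norm is zero. Otherwise they generate a Heisenberg group of order $q^3$. Their cosets in it meet in the same way as the points and non-vertical lines of $\mathbb F_q^2$. The incidence matrix has singular values $q,\sqrt q,0$, with $q$ simple, so the norm is $q^{-1/2}$.

Now let $|I|\ge3$, and let $\lambda$ be the bound for sets of size $|I|-1$. Let $\rho$ be the largest of the norms in (3.2) for $I$, attained at $i,j$. We have $\rho<1$, because $\mathcal G_{I-i}$ and $\mathcal G_{I-j}$ generate $\mathcal G_I$. We may assume $\rho>0$.

Choose unit vectors $f\in\operatorname{Im}P_{I-i}$ and $f'\in\operatorname{Im}P_{I-j}$, both orthogonal to $\operatorname{Im}P_I$, with $\langle f,f'\rangle=\rho$. Take a third index $\ell\in I$ and put $Q=P_{I-\ell}$. Then $a=\|Qf\|$ and $a'=\|Qf'\|$ are at most $\rho$. The vectors $f-Qf$ and $f'-Qf'$ are orthogonal to $\operatorname{Im}Q$, and they are fixed by $P_{I-\ell-i}$ and $P_{I-\ell-j}$, respectively. By induction,
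$$\rho\le aa'+\lambda\sqrt{(1-a^2)(1-a'^2)}\le aa'+\lambda(1-aa')\le\lambda+(1-\lambda)\rho^2.$$
Since $\rho<1$, this gives $\rho\le\lambda/(1-\lambda)$, which is (3.2). In particular, all these norms are at most $2/\sqrt q$.

*General sets.* We show by induction on $|I\triangle J|$ that the norm in (3.1) is at most $2|I\setminus J||J\setminus I|/\sqrt q$. This is trivial if one of the differences is empty, and it follows from (3.2) if both are singletons. Otherwise, taking adjoints if necessary, assume $|I\setminus J|\ge2$ and pick $i\in I\setminus J$. Write $P_IP_J=P_IP_{I-i}P_J$. Apply the induction hypothesis first to the pair $(I-i,J)$ and then to $(I,(I\cup J)-i)$. ∎

For a $k$-graph $F$ on $[B]$ and $0<p<1$, define $\nu:[B]^k\to\mathbb R$ by $\nu(a)=1/p$ if the entries of $a$ form an edge of $F$, and $\nu(a)=0$ otherwise.

**Lemma 3.2.** *For $k,s\ge2$ there is $p_0=p_0(k,s)\le1/2$ such that, for $0<p\le p_0$ and $B=\lceil p^{-10s}\rceil$, some $k$-graph $F$ on $[B]$ has the following properties.*

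- **(P1)** *We have $|\mathbb E(\nu-1)h_1\cdots h_k|\le p^{4s}$ whenever each $h_i:[B]^k\to[-1,1]$ is independent of the $i$th coordinate.*
- **(P2)** *For any $j\le s$ distinct $(k-1)$-sets, at most $2p^jB$ vertices form an edge with all of them.*

*Proof.* Include each $k$-set independently with probability $p$. By multilinearity, it suffices to check (P1) for the $2^{kB^{k-1}}$ choices of sign functions. For each choice, the mean is at most $k^2/B$ in absolute value. By Hoeffding's inequality, a deviation of $p^{4s}/2$ has probability at most $2\exp(-p^{8s+2}B^k/(2k!))$.

Each count in (P2) is binomial with mean at most $p^jB$. It exceeds $2p^jB$ with probability at most $\exp(-p^sB/3)$. Both union bounds succeed for small $p$. ∎

Suppose the vertices $v$ of a $k$-graph receive independent uniform *labels* $a_v\in[B]$. For an edge $f$, write $\nu_f$ for the value of $\nu$ at the labels of $f$. The next lemma removes factors $\nu_f$ from a count, as in relative counting arguments [6].

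**Lemma 3.3.** *Let $\mathcal P$ be a $k$-graph with at most $s$ edges, and let $\mathcal Q\subseteq E(\mathcal P)$. For each edge $f\notin\mathcal Q$, let $\phi_f\in[0,1/p]$ be a function of the labels of $f$. Let $\chi\in[0,1]$ be a function of the labels that ignores at least one vertex of each $f\in\mathcal Q$. Then*
$$\Big|\mathbb E\,\chi\prod_{f\notin\mathcal Q}\phi_f\Big(\prod_{f\in\mathcal Q}\nu_f-1\Big)\Big|\le2^{-s}p.$$
*In particular, $|\mathbb E\prod_{f\in\mathcal P}\nu_f-1|\le p$.*

*Proof.* Replace the factors $\nu_f$ by $1$ one at a time. When $f$ is treated, fix all labels outside $f$. Every other factor ignores a vertex of $f$, so (P1) bounds the change by $p^{4s}p^{-s}$. Finally, $sp^{3s}\le2^{-s}p$. ∎

We now fix the parameters for Theorem 1.3. Put
$$d=D^{2k}+1,\qquad b_0=2kdwD^{2k},\qquad b=b_02^{b_0^k},\qquad c_1=c_1(d).$$
The *connector* $\mathcal C$ is a $k$-graph whose vertex set is divided into two *roots* $R_0,R_1$ and a *middle* $M$. It is specified in Table 1.

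| | General case | Partite case |
|---|---|---|
| $V(\mathcal C)$ | $R_0,M,R_1$, each of size $b$ | Classes $Z_1,\dots,Z_{3k}$ of size $b$; the first $k$ form $R_0$, the last $k$ form $R_1$ |
| $E(\mathcal C)$ | All $k$-subsets of $R_0\cup M$ and of $M\cup R_1$ | All transversals of $k$ consecutive classes |
| $K$ | The $r$-color Ramsey number of the complete $k$-graph on $3b$ vertices | $k+1$ |
| $\delta$ | $1/(r2^{K+2})$ | $(\varepsilon/2)^{(2k+1)b^k}$ |

*Table 1. The connector and the parameters in the two cases.*

Every edge of $\mathcal C$ lies inside a root or meets $M$. Let $\mathcal C^\circ$ be the set of edges meeting $M$.

For $j=0,1$, fix a spanning subgraph $U_j$ of $\mathcal C[R_j]$ as follows. In the general case, $U_j$ contains every $k$-graph on at most $b_0$ vertices as an induced subgraph. In the partite case, it contains every $k$-partite $k$-graph with parts of size at most $b_0$ as an induced subgraph, with the $i$th part in the $i$th class of $R_j$. By the choice of $b$, a disjoint union of all such $k$-graphs fits.

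Let $q$ be the least prime above $4K^6(32/\delta)^{2c_1}$, and put
$$\Delta=Kq^{K^2},\qquad s=\binom Kk+k\,e(\mathcal C)+v(\mathcal C),\qquad \Lambda=2(d+1)s\Delta^{12},$$
$$p=\min\Big\{p_0(k,s),\ \frac{\delta}{2^{s+k+8}s\Lambda^k}\Big\}.$$
Take $F$ and $B$ from Lemma 3.2. Take $\mathcal G$ from Lemma 3.1 with $N_0=2n(32/\delta)^{c_1}$, and put $N=|\mathcal G|$.

For $g\in\mathcal G$ and $i\in[K]$, let $x_i(g)$ be the coset $g\mathcal G_{[K]-i}$, regarded as a vertex of type $i$. The *base* $X$ has the edges $\{x_i(g):i\in I\}$ for $g\in\mathcal G$. Here $I$ ranges over all $k$-subsets of $[K]$ in the general case, and $I=[k]$ in the partite case. Each vertex equals $x_i(g)$ for at most $\Delta$ elements $g$, and each closed neighborhood in $X$ has at most $\Delta$ vertices.

The *host* $\Gamma=X(F)$ has vertex set $V(X)\times[B]$. A set $\{(x_1,a_1),\dots,(x_k,a_k)\}$ is an edge if $\{x_1,\dots,x_k\}\in E(X)$ and $\{a_1,\dots,a_k\}\in E(F)$. Thus
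$$e(\Gamma)\le2^KB^kN,\qquad N\le2q^{K^3}(32/\delta)^{c_1}n.\tag{3.3}$$
The parameters $K,\delta,q,B$ do not depend on $n$. In the partite case, $K$ and $s$ depend only on $k,D,w$, so $1/\delta$, $q$ and $B$ are bounded by polynomials in $1/\varepsilon$.

## 4. The auxiliary graph $G'$

In the general case, fix an $r$-coloring of $\Gamma$. In the partite case, fix a set of at least $\varepsilon e(\Gamma)$ edges and call them red.

Given a homomorphism $\psi:\mathcal C\to X$ and labels on $V(\mathcal C)$, put $\phi_f=1/p$ if $\{(\psi(v),a_v):v\in f\}$ is a red edge of $\Gamma$, and $\phi_f=0$ otherwise. Note that $\phi_f\le\nu_f$.

**Lemma 4.1.** *For a suitable choice of the color red in the general case, there is a random triple $(g_0,g_1,\psi)$, with $g_0,g_1\in\mathcal G$ and $\psi:\mathcal C\to X$ a homomorphism, that has the following properties.*

- **(Q1)** *Each $v\in R_j$ has a fixed index $i$ such that $\psi(v)=x_i(g_j)$. The image of $\psi$ has diameter at most $5$.*
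- **(Q2)** *For all $A,A'\subseteq\mathcal G$, we have $\mathbb P(g_0\in A,\ g_1\in A')\le|A||A'|/N^2+(\delta/32)^{c_1}$.*
- **(Q3)** *We have $\mathbb E_\psi\mathbb E_a\prod_{f\in\mathcal C}\phi_f\ge\delta$.*

*Proof. General case.* Choose $g\in\mathcal G$ and $a\in[B]^K$ uniformly. If $\prod_f\nu_f\ne0$, where $f$ runs over the $k$-subsets of $[K]$, then the vertices $(x_i(g),a_i)$ span a complete $k$-graph in $\Gamma$. It contains a monochromatic clique on $3b$ vertices. Moreover, $\mathbb E\prod_f\nu_f\ge1/2$ by Lemma 3.3.

Hence some color, which we call red, and some $I\subseteq[K]$ of size $3b$ satisfy
$$\mathbb E\prod_{f\subseteq I}\phi_f\prod_{f\not\subseteq I}\nu_f\ge\frac1{2r2^K}=2\delta,$$
where $\phi_f$ is defined using the map $\psi(i)=x_i(g)$. Identify $V(\mathcal C)$ with $I$. Bound $\phi_f$ by $\nu_f$ for all $f\notin E(\mathcal C)$, and remove the factors $\nu_f$ by Lemma 3.3. This gives (Q3).

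Put $g_j=gh_j$, where the $h_j\in\mathcal G_{[K]\setminus R_j}$ are independent and uniform. Then (Q1) holds. The probability in (Q2) equals $\langle P_{[K]\setminus R_0}1_A,P_{[K]\setminus R_1}1_{A'}\rangle$. Since $R_0\cap R_1=\emptyset$, (Q2) follows from (3.1).

*Partite case.* For an integer $j$, let $\bar\jmath\in[k]$ be its residue modulo $k$. Choose $\gamma_0\in\mathcal G$ uniformly. For $1\le j\le2k$, choose $\gamma_j$ uniformly in $\gamma_{j-1}\mathcal G_{\{\bar\jmath,K\}}$. Among $x_1,\dots,x_k$, this step can change only $x_{\bar\jmath}$.

Let $\psi$ send $Z_i$ to $x_i(\gamma_0)$ for $i\le k$, and $Z_{k+j}$ to $x_{\bar\jmath}(\gamma_j)$ for $1\le j\le2k$. Then $Z_{j+1},\dots,Z_{j+k}$ are sent to the edge $\{x_1(\gamma_j),\dots,x_k(\gamma_j)\}$. Put $g_0=\gamma_0$ and $g_1=\gamma_{2k}$. Property (Q1) holds because $3k-1\le5(k-1)$.

The transition operator from $g_0$ to $g_1$ is $(P_{\{1,K\}}\cdots P_{\{k,K\}})^2$. By (3.1), it is within $2K^3/\sqrt q$ of $P_{[K]}$. This gives (Q2).

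For (Q3), let $\Omega=\mathcal G\times([B]^b)^k$. For $(\gamma,a)\in\Omega$, let $\Theta(\gamma,a)$ be the product of the $b^k$ factors $\phi_f$ over the edge $\{x_1(\gamma),\dots,x_k(\gamma)\}$, where the $i$th block of $a$ supplies the labels at $x_i(\gamma)$. This edge is uniformly distributed, since $\mathcal G$ acts transitively on $E(X)$. Each factor therefore has mean at least $\varepsilon\,\mathbb E\nu\ge\varepsilon/2$. Lemma 2.3(a) and convexity give $\mathbb E\Theta\ge(\varepsilon/2)^{b^k}$.

Let $\omega_j\in\Omega$ consist of $\gamma_j$ and the labels of $Z_{j+1},\dots,Z_{j+k}$, arranged by residue. These form a walk as in Lemma 2.3(b), and $\prod_{f\in\mathcal C}\phi_f=\prod_{j=0}^{2k}\Theta(\omega_j)$. This proves (Q3). ∎

Let $V_0,V_1$ be two copies of $\mathcal G$, and regard $g_j$ as an element of $V_j$. Give each $u\in V_j$ its own copy $R_u$ of $R_j$, carrying a copy $U_u$ of $U_j$. The elements of $R_u$ are called *root slots*. By (Q1), each slot has a *position* in $V(X)$. Once it also has a label, it represents a vertex of $\Gamma$.

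Two slots are *near* if their positions are at distance at most $6$. Fewer than $\Lambda$ root slots are near a given slot.

For a labeling $\rho$ of $R_0\cup R_1$ and a set $\mathcal P\subseteq\mathcal C^\circ$, define
$$t_{\mathcal P}(\psi,\rho)=\mathbb E_{a\in[B]^M}\prod_{f\in\mathcal P}\phi_f,\qquad t(\psi,\rho)=\min_{\mathcal P\subseteq\mathcal C^\circ}t_{\mathcal P}(\psi,\rho).$$
Taking $\mathcal P=\emptyset$ shows that $t\le1$. A lower bound on $t$ means that every pattern on the connector has many red realizations with the given roots.

**Lemma 4.2.** *There are a labeling of the root slots and a bipartite graph $G'$, with sides contained in $V_0$ and $V_1$, such that $\mathbb P(g_0g_1\in E(G'))\ge\delta/32$ and the following hold.*

- **(A1)** *For $u\in V(G')$, every edge of $U_u$ represents a red edge of $\Gamma$.*
- **(A2)** *Among the root slots of vertices of $G'$, distinct near slots have distinct labels. Any $k$ of these slots that represent an edge of $\Gamma$ form an edge of some $U_u$.*
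- **(A3)** *For every $uu'\in E(G')$, some outcome $(u,u',\psi)$ in Lemma 4.1 satisfies $t(\psi,\rho)\ge\delta/16$, where $\rho$ is the labeling of $R_u\cup R_{u'}$.*

*Proof.* Put $W=\prod_{f\in U_0\cup U_1}\phi_f$. In (Q3), bound $\phi_f$ by $\nu_f$ on the root edges outside $U_0\cup U_1$, and apply Lemma 3.3. We obtain $\mathbb E\,Wt_{\mathcal C^\circ}\ge\delta-p$.

Fix $\psi$ and $\mathcal P$, and let $\chi(\rho)$ be the indicator of $t_{\mathcal C^\circ}>t_{\mathcal P}$. This function ignores $M$, and every edge of $\mathcal C^\circ$ meets $M$. So Lemma 3.3 gives
$$\mathbb E\,W(t_{\mathcal C^\circ}-t_{\mathcal P})_+\le\mathbb E\,\chi W\prod_{f\in\mathcal P}\phi_f\Big(\prod_{f\in\mathcal C^\circ\setminus\mathcal P}\nu_f-1\Big)\le2^{-s}p.$$
Summing over $\mathcal P$ and averaging over $\psi$, we obtain
$$\mathbb E\,Wt\ge\delta-2p\ge\delta/2.\tag{4.1}$$

Now label the sets $R_u$ independently, each with density proportional to $\prod_{f\in U_u}\nu_f$. The normalizing constants lie in $[1/2,2]$ by Lemma 3.3. Call $u$ *red* if all edges of $U_u$ represent red edges. By (4.1),
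$$\mathbb E\big[1_{\{g_0,g_1\text{ red}\}}\,t\big]\ge\delta/8.$$
Since $t\le1$, with probability at least $\delta/16$ both $g_0$ and $g_1$ are red and $t\ge\delta/16$.

Call $u$ *bad* if one of its slots shares its label with another near root slot. Also call $u$ bad if one of its slots lies in a $k$-set of root slots that represents an edge of $\Gamma$ but is not an edge of any $U_{u'}$.

Two given slots share a label with probability at most $4p^{-s}/B\le p$. Next, consider a $k$-set $Y$ of root slots that is not an edge of any $U_{u'}$. It meets at most $k$ roots. By Lemma 3.3, its labels form an edge of $F$ with probability at most
$$2^kp\;\mathbb E\Big[\nu_Y\prod_{u':\,R_{u'}\cap Y\ne\emptyset}\ \prod_{f\in U_{u'}}\nu_f\Big]\le2^{k+1}p.$$
Only sets of pairwise near slots can represent edges. Hence each $u$ is bad with probability at most $2^{k+2}s\Lambda^kp\le\delta/64$.

It follows that, for some labeling, the following event has probability at least $\delta/32$: both $g_0$ and $g_1$ are red, neither is bad, and $t\ge\delta/16$. Let $G'$ be formed by the pairs $g_0g_1$ occurring in this event. ∎

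## 5. Extending an embedding to an induced copy

We first pass to a coarser graph, each edge of which will carry one connector.

**Lemma 5.1.** *Let $n\ge4$ and $H\in\mathcal F_k(n,D,w)$. Then $H$ has a $T^{(2k)}$-partition of width $wD^{2k}$, where $T$ is a bipartite graph of order at most $2n$ and maximum degree at most $d$. Moreover, $T$ is a forest or a subdivision whose paths have length at least $4\log_2n$.*

*Proof.* Let $S$ be the graph in the definition of $\mathcal F_k(n,D,w)$. It suffices to map $V(S)$ to $V(T^{(2k)})$ with fibers of size at most $D^{2k}$, sending each edge to an edge or a vertex.

Suppose $S$ is a forest, and root each component. For each vertex $y$ whose depth is divisible by $2k$, create an edge $e_y$ with a top and a bottom end. If $y'$ is a descendant of $y$ at distance $2k$, identify the top of $e_{y'}$ with the bottom of $e_y$. This gives a forest $T$ as required. For $0\le j\le2k$, send the descendants of $y$ at distance $j$ to the vertex at distance $j$ from the top on the subdivided edge $e_y$.

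Suppose $S$ is a subdivision. Replace each path of length $\sigma$ by one of length $\sigma'$, where $\sigma'$ is the largest even integer with $2k\sigma'\le\sigma$. The resulting graph $T$ is bipartite. We have $\sigma'\ge4\log_2n$ and $\sigma\le4k\sigma'$. Thus $T^{(2k)}$ is obtained from $S$ by contracting a matching in each path. The fibers have size at most $D+1$. ∎

**Lemma 5.2.** *Let $T\subseteq G'$ have maximum degree at most $d$, and let $H$ have a $T^{(2k)}$-partition of width $wD^{2k}$. In the partite case, assume that $H$ is $k$-partite. Then $\Gamma$ contains a red induced copy of $H$.*

*Proof.* For each edge $e=uu'$ of $T$, take a homomorphism $\psi_e$ from (A3). Create a new copy $M_e$ of $M$, whose *middle slots* have the positions given by $\psi_e$. The set $R_u\cup M_e\cup R_{u'}$ carries a copy $\mathcal C_e$ of $\mathcal C$. From now on we consider only the slots belonging to vertices and edges of $T$.

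By (Q1), a slot near a given slot belongs to a vertex $u$, or to an edge at $u$, where some $x_i(u)$ is within distance $11$ of the given position. There are at most $2\Delta^{12}$ such $u$. Hence at most $\Lambda$ slots are near any given slot.

*Step 1. Assigning vertices to slots.* Number the vertices of each subdivided edge $e$ by $0,\dots,2k$, starting from its end in $V_0$.

In the general case, send the bag at $u\in V(T)$ to $R_u$, and the bags numbered $1,\dots,2k-1$ on $e$ to $M_e$. Each of these sets receives at most $b_0$ vertices.

In the partite case, consider a vertex of $H$ in the $i$th part. If its bag is at $u\in V(T)$, send it to the $i$th class of $R_u$. If its bag is numbered $j$ on $e$, send it to the class $Z_\ell$ of $\mathcal C_e$ with $j<\ell\le j+k$ and $\ell\equiv i\pmod k$. These rules agree for $j=0$ and $j=2k$, and each class receives at most $b_0$ vertices. An edge of $H$ within the bags numbered $j$ and $j+1$ goes either to $Z_{j+1},\dots,Z_{j+k}$ or to $Z_{j+2},\dots,Z_{j+k+1}$. Which of these occurs depends only on the bag of its vertex in the part congruent to $j+1$.

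In both cases, we can now give the vertices of $H$ distinct slots with the following properties:

- the vertices sent to $R_u$ induce the same $k$-graph in $H$ as their slots induce in $U_u$;
- every other edge of $H$ becomes an edge of some $\mathcal C_e^\circ$.

The first property is possible by the choice of $U_0$ and $U_1$. Let $\mathcal P_e\subseteq\mathcal C_e^\circ$ be the set of edges arising from $H$.

*Step 2. Labeling the middle slots.* We label the sets $M_e$ one at a time and maintain the following conditions.

1. Distinct labeled slots that are near have distinct labels.
2. The edges of every $U_u$, and of every $\mathcal P_e$ already treated, represent red edges.
3. No other $k$-set of labeled slots represents an edge of $\Gamma$.

They hold initially by (A1) and (A2). Consider the next edge $e$. Give each labeling of $M_e$ the weight $B^{-|M|}\prod_{f\in\mathcal P_e}\phi_f$. Labelings of positive weight preserve condition 2. By (A3), the total weight is at least $\delta/16$.

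The labelings that violate condition 1 have total weight at most $p^{-s}s\Lambda/B\le s\Lambda p$. Discard them.

A violation of condition 3 requires a $k$-set $Y\notin\mathcal P_e$ that meets $M_e$ and whose positions form an edge of $X$. There are at most $s\Lambda^{k-1}$ such sets. Fix one. By (Q1), the slots of $\mathcal C_e$ and of $Y$ are pairwise near, so their labels are distinct.

We count the remaining labelings for which all members of $\mathcal P_e\cup\{Y\}$ become edges of $F$. Label the slots of $M_e$ in order. If a slot completes $j$ of these sets, then (P2) leaves at most $2p^jB$ choices for its label. Every one of the sets meets $M_e$, so each is completed exactly once. There are thus at most $(2B)^{|M|}p^{|\mathcal P_e|+1}$ such labelings, and their total weight is at most $2^sp$.

Altogether, the forbidden labelings have weight at most $2^{s+1}s\Lambda^kp<\delta/16$. So a suitable labeling of $M_e$ exists.

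At the end, condition 1 shows that distinct slots represent distinct vertices of $\Gamma$. By Step 1 and conditions 2 and 3, the slots assigned to $V(H)$ represent a red induced copy of $H$. ∎

## 6. Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.3.* Take the host $\Gamma$ from Section 3. By (3.3), both $e(\Gamma)$ and $N$ are at most $Cn$ for some $C\ge4$ independent of $n$. In the partite case we may take $C=\varepsilon^{-c}$ with $c=c(k,D,w)$. For $n\ge C$ we have $N\le n^2$.

Given the coloring or the set of edges, obtain the color red and the graph $G'$ from Lemmas 4.1 and 4.2. Neither depends on $H$. Let $H\in\mathcal F_k(n,D,w)$, with $H$ being $k$-partite in the partite case, and take $T$ from Lemma 5.1.

Apply Lemma 2.2 with $\delta/32$ and $2n$ in place of $\delta$ and $n$, and with $\omega$ the law of $(g_0,g_1)$. Its hypotheses follow from (Q2), the choice of $N_0$, and the inequality $4\log_2n\ge2\log_2N$. Hence $G'$ contains $T$, and Lemma 5.2 gives a red induced copy of $H$. ∎

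*Proof of Theorem 1.2.* Ding and Oporowski [8] proved that every graph has a partition indexed by a tree whose width is bounded in terms of its treewidth and maximum degree. Apply this to the shadow of $H$, obtaining width at most $w=w(k,D,t)$.

Each edge of $H$ is a clique in the shadow, so it lies in one bag or in two adjacent bags. Delete the empty bags, and delete the tree edges that correspond to no edge of the shadow. What remains is a forest of order at most $n$ and maximum degree at most $kDw$.

Thus $H\in\mathcal F_k(n',kDw,w)$ for every $n'\ge n$. The two upper bounds follow from Theorem 1.3, with $\varepsilon=1/r$ in the partite case. If $n$ is below the threshold in that theorem, take $n'$ to be the threshold, which only changes the constants $C$ and $c$.

For the lower bound, put $\theta=\exp(-(r-1)e^{-k})$, and let $\Gamma$ have $1\le m\le n/(e\theta k^3D)$ edges. Put $h=k^2Dm/n$, so that $e\theta kh\le1$. Fewer than $n/(kD)$ vertices of $\Gamma$ have degree above $h$. Give color $r$ to all edges meeting these vertices. This color contains no copy of $H$, since $H$ has at least $n/k$ edges and maximum degree at most $D$.

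Now take $r-1$ independent uniform partitions of $V(\Gamma)$ into $k$ parts. An edge is a transversal of a given partition with probability $k!/k^k\ge e^{-k}$. So it is a transversal of none of them with probability at most $\theta$. Each uncolored edge meets at most $kh-1$ other uncolored edges. By the Lovász Local Lemma, we can choose the partitions so that every uncolored edge is a transversal of at least one. Color each such edge by the index of such a partition. These $r-1$ color classes are $k$-partite, so none of them contains $H$. ∎

## 7. Concluding remark

The partite assumption in the density statement of Theorem 1.3 is necessary, because every $k$-graph has a $k$-partite subgraph containing a $k!/k^k$ fraction of its edges.

We have not optimized the exponent $c$, which is very large. For graph subdivisions, the explicit bounds of [18, 19] are much better in the cases they cover. For tight paths, [2] shows that $c\ge k$, and we do not determine the best exponent. In the general case our constant involves a hypergraph Ramsey number. Some dependence of this kind is unavoidable, since a bag may span a clique. It would be interesting to know whether $e^{O(r)}n$ edges suffice for induced tight cycles of every large length $n$, as they do for graph cycles [25].
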